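\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,a4wide,mathrsfs,esint}

\theoremstyle{plain}
\newtheorem{theorem}                 {Theorem}      [section]
\newtheorem{proposition}  [theorem]  {Proposition}
\newtheorem{corollary}    [theorem]  {Corollary}
\newtheorem{lemma}        [theorem]  {Lemma}
\theoremstyle{definition}
\newtheorem{example}      [theorem]  {Example}
\newtheorem{remark}       [theorem]  {Remark}
\numberwithin{equation}{section}

\def \d{\mathrm{d}}
\def \ip#1#2{\langle#1,#2\rangle}
\def \SO#1{{\bf SO}(#1)}
\def \SU#1{{\bf SU}(#1)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\ee}{\mathscr{E}}
\newcommand{\ff}{\mathscr{F}}
\newcommand{\vv}{\mathscr{V}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ra}{\rightarrow}
\allowdisplaybreaks

\begin{document}

\title[The Hopf Map near the Critical Coupling]{On the Minimality of the Hopf Map near the Critical Coupling of the Faddeev-Hopf Model}
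\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15, 81T99}

\begin{abstract}
The Hopf map $S^3\ra S^2$ is known to be a stable critical point of the Faddeev-Hopf energy exactly when the coupling $\alpha$ is at least $1$, and to be a global minimizer when $\alpha\geq2$. It is proved here that, up to isometries, it is the unique global minimizer in its homotopy class for all $\alpha\geq9/8$. It is also shown to be a strict local minimizer, modulo isometries, on the whole stable range, including the degenerate endpoint $\alpha=1$. Both results follow from inequalities for the helicity of divergence free vector fields. As a consequence, the identity map is shown to minimize the Skyrme energy on every $3$-sphere of radius at most $4/3$. Global minimality for $1\leq\alpha<9/8$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

Few topological solitons are known to minimize energy unless they saturate a bound of Bogomolny type. Field theories on the $3$-sphere provide a good test of what can be done away from such a bound. They often have a homogeneous solution, which is stable on small spheres and loses stability at a computable radius. The standard examples are the identity map in the Skyrme model \cite{manrub,man} and the Hopf map in the Faddeev-Hopf (or Faddeev-Skyrme) model \cite{war}. In both cases the homogeneous solution is expected to be the global minimizer for as long as it is stable.

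This paper is concerned with the second example. Let $S^3$ and $S^2$ be the unit spheres and $\omega$ the area form of $S^2$. The energy of a map $\phi:S^3\ra S^2$ is
$$
\ee_\alpha(\phi)=\int_{S^3}\Big(|\d\phi|^2+\frac{\alpha}{4}|\phi^*\omega|^2\Big),
$$
where the coupling $\alpha>0$ is normalized as in the work of Speight and Svensson \cite{ss1}. Ward \cite{war} found that the Hopf map $\phi_0$ is unstable for $\alpha<1$ and conjectured that it is stable for larger $\alpha$. Stability for $\alpha\geq1$ was proved in \cite{ss1}; see also Isobe \cite{iso}. Global minimality of $\phi_0$ in its homotopy class was obtained in the strong coupling limit by Speight and Svensson \cite{ss2}, then for $\alpha\geq4$ by Guerra, Lamy and Zemas \cite{glz}, and most recently for $\alpha\geq2$ by Wang and Zhang \cite{wz}, as a consequence of their sharp curl-Sobolev inequality. In \cite{glz,wz} the value $\alpha=2$ is identified with Ward's threshold. The normalizations differ by a factor of two, however, and the interval $1\leq\alpha<2$ is not covered there. We explain this in Remark \ref{norm}.

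We shall prove that $\phi_0$ is the unique minimizer, up to isometries, for all
$$
\alpha\geq\frac98 .
$$
In terms of Ward's radius $R$, for which stability is lost at $R=\sqrt2$, this extends the known range from $R\leq1$ to $R\leq4/3$. The same inequality shows that the identity map minimizes the Skyrme energy on spheres of radius $L\leq4/3$. Here the conjectured range is $L\leq\sqrt2$, and Rivi\`ere \cite{riv2} had reached $L\leq\sqrt{3/2}$. We do not settle global minimality for $1\leq\alpha<9/8$. We do show that, for every $\alpha\geq1$, the Hopf map minimizes $\ee_\alpha$ among all homotopic maps whose quartic energy is within a fixed factor $1+\varepsilon$ of its own. At $\alpha=1$ the Hessian has zero modes which do not come from symmetries, so this is decided only at fourth order.

Two ideas are taken from earlier work. The first, due to Rivi\`ere \cite{riv1,riv2} and used in \cite{iso,glz}, is to replace $\phi$ by the divergence free field dual to $\phi^*\omega$. The second, due to Wang and Zhang \cite{wz}, is to derive a scalar inequality for the length of an extremal field from the Bochner formula. They do this for a conformally invariant problem, whose solution gives $\alpha\geq2$ and no more. We apply it directly to the relaxed Faddeev-Hopf energy, whose extremals may vanish on open sets. The scalar inequality is then played off against an identity of Kazdan-Warner type and the nonnegativity of the length.

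In section \ref{relax} we introduce the relaxed energy and state two inequalities for it. Section \ref{firvar} contains the Euler-Lagrange equation for an extremal field and its consequences, and in section \ref{rigid} these are used to prove the first inequality. The second is proved in section \ref{fourth}. Finally, in section \ref{hopf}, both are applied to the Hopf map, and the first also to the Skyrme model.

\section{The Relaxed Energy}\label{relax}

We write $\fint$ for the mean value over $S^3\subset\C^2$, and put $\ip{X}{Y}=\fint X\cdot Y$ and $\|X\|^2=\ip{X}{X}$, for vector fields and for functions. By a \emph{coordinate} we mean the restriction $q$ to $S^3$ of a real linear function of unit norm, so that $|q|\leq1$ and $\fint q^2=\frac14$.

Let $\vv$ be the space of divergence free $L^2$ vector fields. We need the following standard facts, which follow from the Peter-Weyl theorem (see also \cite[Section 2]{glz}). There is an orthogonal decomposition
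$$
\vv=\bigoplus_{\mu=\pm2,\pm3,\dots}V_\mu,\qquad \curl=\mu\ \text{ on }V_\mu .
$$
The spaces $V_{\pm2}$ consist of Killing fields of constant length. We orient $S^3$ so that the Hopf field $\xi=(iz_1,iz_2)$ lies in $V_2$; then $\xi'=(iz_1,-iz_2)$ lies in $V_{-2}$. The space $V_2$ is spanned by an orthonormal frame $\xi_1=\xi,\xi_2,\xi_3$, and $\SO4$ acts transitively on its unit sphere. In this frame, the components of a field in $V_{n+2}$ or $V_{-n}$ are spherical harmonics of degree $n$.

We define the \emph{helicity} and the \emph{relaxed energy} of $B=\sum B_\mu\in\vv$ by
$$
H(B)=2\ip{B}{\curl^{-1}B}=\sum_\mu\frac2\mu\|B_\mu\|^2,\qquad
\ff(B)=\fint\big(2|B|+|B|^2\big).
$$
Clearly
\begin{equation}\label{spec}
H(B)\leq\|B\|^2,\quad\text{with equality if and only if }B\in V_2 .
\end{equation}
We shall also use the three-dimensional case of the theorem of Wang and Zhang \cite[Corollary 1.2]{wz}, which in our notation reads
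\begin{equation}\label{wzineq}
H(B)\leq\Big(\fint|B|^{3/2}\Big)^{4/3}\qquad(B\in\vv).
\end{equation}

Given a smooth map $\phi:S^3\ra S^2$, put $B_\phi=\frac14\sharp\ast\phi^*\omega\in\vv$. By Whitehead's formula, $H(B_\phi)$ is the Hopf invariant $Q(\phi)$. We orient $S^2$ so that $B_{\phi_0}=\xi$. Since $|\d\phi|^2\geq2|\phi^*\omega|$, we have
\begin{equation}\label{relaxation}
\ee_\alpha(\phi)\geq8\pi^2\fint\big(2|B_\phi|+\alpha|B_\phi|^2\big)=\frac{8\pi^2}{\alpha}\ff(\alpha B_\phi),
\end{equation}
with equality if and only if $\phi$ is horizontally weakly conformal. In particular $\ee_\alpha(\phi_0)=8\pi^2(2+\alpha)$.

\begin{example}\label{conf}
Given a coordinate $q$, there is a one-parameter group of conformal maps $\gamma_t$ of $S^3$ with conformal factor $\lambda_t=(\cosh t+q\sinh t)^{-1}$. Define $B_t\in\vv$ by pushing forward the closed $2$-form $\ast\flat B$ under $\gamma_t$. Then
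\begin{equation}\label{conformal}
H(B_t)=H(B),\qquad \ff(B_t)=\fint\big(2\lambda_t|B|+\lambda_t^{-1}|B|^2\big).
\end{equation}
Since $\fint\lambda_t=2/(1+\cosh t)$, it follows that
$$
\ee_\alpha(\phi_0\circ\gamma_t^{-1})=8\pi^2\Big(\frac{4}{1+\cosh t}+\alpha\cosh t\Big)
=\ee_\alpha(\phi_0)+4\pi^2(\alpha-1)t^2+O(t^4).
$$
This is Ward's instability for $\alpha<1$.
\end{example}

\begin{remark}\label{norm}
The functional $\frac12\int(|\d\phi|^2+\alpha|\phi^*\omega|^2)$ of \cite{ss1} is taken over a sphere of radius $2$, and equals $\ee_\alpha$. The functional of \cite{glz,wz} is $\int(|\d\phi|^2+\rho^{-2}|\phi^*\omega|^2)$ on the unit sphere. Ward's energy density, on a sphere of radius $R$, is $|\d\phi|^2+\frac12|\phi^*\omega|^2$. Hence
$$
\alpha=\frac{4}{\rho^2}=\frac{2}{R^2}.
$$
The stability threshold $\alpha=1$ is thus $R=\sqrt2$, but $\rho=2$. The range $\rho\leq\sqrt2$ of \cite{wz} is $\alpha\geq2$, which is what results from \eqref{wzineq} and the pointwise inequality $|B|+|B|^2\geq2|B|^{3/2}$. Our range $\alpha\geq9/8$ is $\rho\leq\frac43\sqrt2$.
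\end{remark}

Our results rest on the following two inequalities.

\begin{theorem}\label{the:global}
Assume that $B\in\vv$ and $H(B)=a^2$ with $a\geq9/8$. Then
$$
\ff(B)\geq2a+a^2,
$$
with equality if and only if $B\in V_2$.
\end{theorem}

\begin{theorem}\label{the:local}
There are constants $\varepsilon,\kappa>0$ such that, if $B\in\vv$, $H(B)=1$ and $\|B\|^2\leq1+\varepsilon$, then
$$
\ff(B)\geq3+\kappa\big(\|B\|^2-1\big)^2 .
$$
\end{theorem}

Example \ref{conf}, applied to $a\xi$, shows that the inequality of Theorem \ref{the:global} fails for every $0<a<1$.

\section{The First Variation}\label{firvar}

Fix $a>0$. The set
$$
\mathscr{C}=\{B\in\vv\ :\ \ff(B)\leq2a+a^2\}
$$
is closed, convex and bounded, and $\curl^{-1}$ is compact on $\vv$. Hence $H$ attains its maximum on $\mathscr C$. We call a maximizer an \emph{extremal field}. In this section $B$ is such a field, and
$$
\beta=|B|,\qquad x=\fint\beta,\qquad y=\fint\beta^2,\qquad m=\frac{\beta}{1+\beta}.
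$$
Since $a\xi\in\mathscr C$, and since $B$ can be scaled up if the constraint is slack, we have
\begin{equation}\label{level}
H(B)\geq a^2,\qquad 2x+y=2a+a^2 .
\end{equation}

\begin{proposition}\label{el}
There is a vector field $T$ with $|T|\leq1$ and $B=\beta T$ such that $W=B+T$ satisfies, as a distribution,
$$
\curl W=\Lambda B,\qquad\text{where}\quad\Lambda=\frac{2(x+y)}{H(B)} .
$$
Furthermore, $B$ belongs to the Sobolev space $H^1$.
\end{proposition}

\begin{proof}
Put $A=\curl^{-1}B$. Differentiating $H$ along segments in $\mathscr C$, we see that $B$ maximizes the linear functional $\ip{A}{\cdot}$ on $\mathscr C$. The functional $\ff$ is convex and continuous, and $\ff(0)<2a+a^2$. So, by the Lagrange multiplier rule for convex problems, $\Lambda A$ is a subgradient of $\frac12\ff|_\vv$ at $B$ for some $\Lambda>0$. By the Hahn-Banach theorem, there is a subgradient $W$ of $\frac12\ff$ on the space of all $L^2$ fields with $W-\Lambda A\perp\vv$. Such subgradients have the form $B+T$, with $|T|\leq1$ and $T\cdot B=\beta$ almost everywhere. Hence $\curl W=\Lambda B$, and pairing $W-\Lambda A$ with $B$ gives the value of $\Lambda$.

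For the last claim we use difference quotients. Let a subscript $g$ denote push forward by $g\in\SO4$. Pointwise, $(B_g-B)\cdot(T_g-T)\geq0$, so
$$
\|B_g-B\|^2\leq\ip{B_g-B}{W_g-W}=\Lambda\ip{B_g-B}{A_g-A}.
$$
Thus $\|B_g-B\|\leq\Lambda\|A_g-A\|$. Since $A\in H^1$, the Lie derivatives of $B$ along $\xi_1,\xi_2,\xi_3$ lie in $L^2$.
\end{proof}

\begin{proposition}\label{kw}
For every coordinate $q$ we have $\fint q\,(\beta-1)^2=0$.
\end{proposition}

\begin{proof}
We must have $\ff(B_t)\geq\ff(B)$ in \eqref{conformal}, since otherwise a multiple of $B_t$ would lie in $\mathscr C$ and have larger helicity. Differentiating at $t=0$ gives $\fint q(\beta^2-2\beta)=0$, and $\fint q=0$.
\end{proof}

The next result is our counterpart of the Bochner-Kato inequality of \cite{wz}. Derivatives of $\beta$ along and across $B$ now enter with different weights, and the function $h$ below is chosen so that both weights are at least $1$. We write $s_+=\max(s,0)$.

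\begin{proposition}\label{bochner}
Let $h(\beta)=\beta+\frac12\beta^2+\frac16(\beta-2)_+^2$. Then
$$
\|\nabla\beta\|^2\leq\fint h(\beta)\Big(\frac12\Lambda^2m^2-2\Big).
$$
\end{proposition}

\begin{proof}
Let $\chi:[0,\infty)\ra[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ outside a compact set. Put $\zeta=\chi\sqrt h$ and
$$
Z=\zeta(\beta)T=\frac{\zeta(\beta)}{\beta}B=\frac{\zeta(\beta)}{1+\beta}W .
$$
Then $Z$ is a Lipschitz function of $B$, so $Z\in H^1$. The scalar factors multiplying $B$ and $W$ lie in $H^1\cap L^\infty$. Approximating them in $H^1$ by smooth functions, we see that the Leibniz rule applies, and so
$$
\dv Z=\Big(\zeta'-\frac\zeta\beta\Big)T\cdot\nabla\beta,\qquad
\curl Z=\Lambda mZ+\Big(\zeta'-\frac{\zeta}{1+\beta}\Big)\nabla\beta\times T .
$$
Where $Z=0$ we have $\nabla Z=0$ almost everywhere. At almost every other point, take an oriented orthonormal basis with $e_3=T$, and write $Z_{ij}=e_j\cdot\nabla_{e_i}Z$ and $\beta_i=e_i\cdot\nabla\beta$. Differentiating $|Z|=\zeta(\beta)$ gives $Z_{i3}=\zeta'\beta_i$ for all $i$. The two formulae above then become
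$$
Z_{11}+Z_{22}=-\frac{\zeta\beta_3}{\beta},\qquad Z_{12}-Z_{21}=\Lambda m\zeta,\qquad
Z_{3i}=\frac{\zeta\beta_i}{1+\beta}\quad(i=1,2).
$$
Since $4Z_{11}Z_{22}\leq(Z_{11}+Z_{22})^2$ and $-4Z_{12}Z_{21}\leq(Z_{12}-Z_{21})^2$, we obtain
\begin{equation*}
\begin{split}
(\dv Z)^2-\sum_{i,j}Z_{ij}Z_{ji}&=2\sum_{i<j}(Z_{ii}Z_{jj}-Z_{ij}Z_{ji})\\
&\leq\frac12\Lambda^2m^2\zeta^2-\frac{(\zeta^2)'}{1+\beta}(\beta_1^2+\beta_2^2)
-\Big(\frac{(\zeta^2)'}{\beta}-\frac{\zeta^2}{2\beta^2}\Big)\beta_3^2 .
\end{split}
\end{equation*}
Now $(\zeta^2)'\geq\chi^2h'$ and $h'\geq1+\beta$. Also $\beta h'-\frac12h-\beta^2$ equals $\frac14\beta(2-\beta)$ for $\beta\leq2$ and $\frac16(\beta-2)$ for $\beta\geq2$, so it is nonnegative. The right hand side is therefore at most $\chi^2(\frac12\Lambda^2m^2h-|\nabla\beta|^2)$.

By the Bochner formula, which extends to $H^1$ fields by density, the mean of the left hand side is $\fint\mathrm{Ric}(Z,Z)=2\fint\chi^2h$. Let $\chi$ increase to $1$ on $(0,\infty)$. The proposition follows, because $\nabla\beta=0$ almost everywhere on $\{\beta=0\}$.
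\end{proof}

\section{Rigidity of Extremal Fields}\label{rigid}

In this section we prove Theorem \ref{the:global} by showing that extremal fields have constant length when $a=9/8$. So let $a=9/8$, and let $B$ be extremal. By \eqref{level} we may write
$$
x=\frac98-\delta,\qquad y=\frac{81}{64}+2\delta,\qquad v:=y-x^2=\frac{17}4\delta-\delta^2 .
$$
As $v\geq0$, we have $\delta\geq0$. By \eqref{wzineq} and the Cauchy-Schwarz inequality, $xy\geq H(B)^{3/2}\geq a^3$. Hence
\begin{equation}\label{range}
0\leq\delta\leq a-\frac{a^2}2=\frac{63}{128}<0.493 .
\end{equation}
This is our only use of \eqref{wzineq}. By Proposition \ref{el},
$$
\frac\Lambda2\leq K:=\frac{17}{9}+\frac{64}{81}\delta,\qquad\text{and}\qquad K^2\leq\Big(\frac{41}{18}\Big)^2<5.2 .
$$
Since $(2\beta+\beta^2)m^2=\beta^2-m^2$, Proposition \ref{bochner} yields
\begin{equation}\label{scalar}
\|\nabla\beta\|^2\leq K^2\fint(\beta^2-m^2)-\frac{225}{64}+\frac13\fint(\beta-2)_+^2(K^2m^2-1).
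\end{equation}
To estimate the right hand side we split $m^2=p+\sigma$, where
$$
p=\frac{144}{289^2}\big(217\beta-36-36\beta^2\big),\qquad
\sigma=\Big(\frac{72\beta^2-145\beta+72}{289(1+\beta)}\Big)^2 .
$$
Note that $\sigma$ vanishes at $\beta=a$, and that $\fint p=(81-144\delta)/289$.

\begin{lemma}\label{tail}
For $\beta\geq0$ and $0\leq K^2\leq5.2$ we have
$$
\frac13(\beta-2)_+^2(K^2m^2-1)-K^2\sigma\leq\frac54\Big(\beta-\frac{12}5\Big)_+^2 .
$$
\end{lemma}

\begin{proof}
The left hand side is affine in $K^2$ and nonpositive at $K=0$, so we may take $K^2=5.2$. The case $\beta\leq2$ is clear.

If $\beta=2+u$ with $0\leq u\leq0.4$, then $m^2<\frac12$, so the first term is at most $\frac8{15}u^2$. Also
$$
72\beta^2-145\beta+72=70+143u+72u^2\geq318u .
$$
Hence $K^2\sigma\geq5.2\,(318/982.6)^2u^2\geq0.54u^2$, and the left hand side is nonpositive.

Finally, let $\beta=2.4+u$ with $u\geq0$. The right hand side minus the left, multiplied by $(1+\beta)^2$, is a quartic in $u$. Coefficient by coefficient, it is at least
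$$
0.217-2.41u+7u^2+3u^3+0.17u^4 .
$$
This is positive, since $2.41^2<28\times0.217$.
\end{proof}

We now expand $\beta$ in spherical harmonics. For a suitable coordinate $q$,
$$
\beta=x+2wq+r,\qquad w\geq0,\qquad r=\sum_{n\geq2}r_n,
$$
where $r_n$ has degree $n$. Then $v=w^2+\|r\|^2$. Define
$$
X=\|\nabla\beta\|^2-3v-\frac54\|r\|^2=\sum_{n\geq2}\Big(n(n+2)-\frac{17}4\Big)\|r_n\|^2 .
$$
The weights in this sum are $\frac{15}4,\frac{43}4,\frac{79}4,\dots$, so $X\geq\frac{15}4\|r\|^2$.

\begin{proposition}\label{upper}
We have $X\leq\overline X(\delta)$, where
$$
\overline X(\delta)=-0.889\,\delta+11.08\,\delta^2+1.57\,\delta^3+4(\delta-0.11)_+^2 .
$$
\end{proposition}

\begin{proof}
By \eqref{scalar} and Lemma \ref{tail},
$$
\|\nabla\beta\|^2\leq K^2\Big(\frac{81\cdot225}{64\cdot289}+\frac52\delta\Big)-\frac{225}{64}
+\frac54\fint\Big(\beta-\frac{12}5\Big)_+^2 .
$$
When the first two terms are expanded and $3v$ is subtracted, the constant cancels. What remains is a cubic in $\delta$ with coefficients $-0.88907\dots$, $11.07742\dots$ and $1.56073\dots$.

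For the last term, put $\eta=(x+2w-\frac{12}5)_+\leq2w$. The function $\ell=x+2wq-\frac\eta5(1+4q)$ is nondecreasing in $q$, and is at most $\frac{12}5$ at $q=1$. Hence
$$
\fint\Big(\beta-\frac{12}5\Big)_+^2\leq\|\beta-\ell\|^2=\|r\|^2+\frac{\eta^2}5 .
$$
It remains to check that $\eta\leq4(\delta-0.11)_+$. We have $4w^2\leq17\delta-4\delta^2$. For $\delta\leq0.11$ this is less than $(1.275+\delta)^2$, so $\eta=0$. For all $\delta$ it is less than $(0.835+5\delta)^2$, because $29\delta^2-8.65\delta+0.835^2$ has negative discriminant. This gives the claim for $\delta\geq0.11$.
\end{proof}

If $X$ is small, then $\beta$ is close to $x+2wq$. When $\delta$ is not small, this function is negative near $q=-1$. The remainder $r$ must correct for that, and Proposition \ref{kw} limits how much its component of degree $2$ can contribute.

To make this precise, let $U_1=2q$, $U_2=4q^2-1$ and $U_3=8q^3-4q$. These are orthonormal zonal harmonics of degrees $1$, $2$ and $3$.

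\begin{proposition}\label{lower}
Assume that $w>0$. Let $\psi\geq0$ be a bounded function of $q$ with $\fint\psi=1$, and put $\psi_n=(-1)^n\ip{\psi}{U_n}$. Let $k\geq0$, $\tau>0$ and
\begin{equation}\label{defS}
S\geq\frac4{15}(\psi_2-k)^2+\frac4{43}\psi_3^2+\frac4{79}\big(\|\psi\|^2-1-\psi_1^2-\psi_2^2-\psi_3^2\big).
\end{equation}
Then
$$
\psi_1w\leq x+k(1-x)+\tau+\Big(\frac{0.16\,k}{w}+\frac{S}{4\tau}\Big)X .
$$
\end{proposition}

\begin{proof}
Put $b=\ip{r}{U_2}$. Substituting the expansion of $\beta$ in Proposition \ref{kw} gives
$$
w(x-1+b)+\fint qr^2=0 .
$$
Let $r_e$ and $r_o$ be the even and odd parts of $r$ under the antipodal map. Then $X\geq\frac{15}4\|r_e\|^2+\frac{43}4\|r_o\|^2$, so
$$
\Big|\fint qr^2\Big|=2\,\Big|\fint q\,r_er_o\Big|\leq2\|r_e\|\,\|r_o\|\leq\frac{4X}{\sqrt{645}}\leq0.16\,X .
$$
Thus $b\leq1-x+0.16X/w$. On the other hand $\beta\geq0$, so the Cauchy-Schwarz inequality, with the weights that define $X$, gives
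$$
0\leq\ip{\beta}{\psi}=x-\psi_1w+kb+\ip{r}{\psi-kU_2}\leq x-\psi_1w+kb+\sqrt{SX}.
$$
Finally, $\sqrt{SX}\leq\tau+SX/(4\tau)$.
\end{proof}

We take $\psi$ to be the multiple of $(-q-\cos\theta)_+$ with mean $1$. Its coefficients are elementary. Let $I_j=\int_0^\theta\cos^jt\,\sin^2t\,\d t$ and $J_j=I_{j+1}-I_j\cos\theta$. Then
$$
\psi_1=\frac{2J_1}{J_0},\quad\psi_2=\frac{4J_2}{J_0}-1,\quad\psi_3=\frac{8J_3-4J_1}{J_0},\quad
\|\psi\|^2=\frac{\pi(J_1-J_0\cos\theta)}{2J_0^2}.
$$
Here $2I_0=\theta-\sin\theta\cos\theta$, $3I_1=\sin^3\theta$, and $(j+2)I_j=\cos^{j-1}\theta\sin^3\theta+(j-1)I_{j-2}$ for $j\geq2$. To within $10^{-4}$, one finds
$$
\begin{array}{c|cccc}
\theta&\psi_1&\psi_2&\psi_3&\|\psi\|^2\\\hline
\pi/4&1.7514&2.0862&1.9668&15.6282\\
\pi/3&1.5791&1.5475&1.0316&7.2239\\
\pi/2&1.1781&0.6&0&2.7758
\end{array}
$$

\begin{proposition}\label{delta}
We have $\delta=0$.
\end{proposition}

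\begin{proof}
For $0<\delta\leq0.079$ we have $\overline X(\delta)<0$, which is impossible since $X\geq0$. By \eqref{range}, it remains to exclude $0.079\leq\delta\leq0.493$. Proposition \ref{upper} gives
$$
w\geq\underline w(\delta):=\Big(\frac{17}4\delta-\delta^2-\frac4{15}\overline X(\delta)\Big)^{1/2}.
$$
To within $10^{-4}$,
$$
\begin{array}{c|cccccc}
\delta&0.079&0.11&0.135&0.19&0.24&0.493\\\hline
\overline X&-0.0003&0.0384&0.0883&0.2674&0.5142&3.0296\\
\underline w&0.5741&0.6672&0.7294&0.8367&0.9085&1.0219
\end{array}
$$
Since $\overline X$ is convex, $\underline w$ is well defined and concave on the whole interval.

Suppose that $\delta$ lies in an interval $[\delta_0,\delta_1]$ and that $\underline w\geq w_0>0$ at both of its ends. Then $w\geq w_0$, and Propositions \ref{upper} and \ref{lower} give $G(\delta)\leq0$, where
$$
G(\delta)=\psi_1\underline w(\delta)-\Big(\frac98-\delta\Big)-k\Big(\delta-\frac18\Big)-\tau
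-\Big(\frac{0.16\,k}{w_0}+\frac S{4\tau}\Big)\overline X(\delta).
$$
The function $G$ is concave, so we reach a contradiction if it is positive at $\delta_0$ and at $\delta_1$. The following five choices satisfy \eqref{defS} and cover the whole range. The last two columns are lower bounds.
$$
\begin{array}{cc|ccccc|cc}
\delta_0&\delta_1&\theta&k&S&\tau&w_0&G(\delta_0)&G(\delta_1)\\\hline
0.079&0.11&\pi/4&2.3&0.542&0.055&0.57&0.010&0.013\\
0.11&0.135&\pi/4&1.8&0.551&0.1&0.66&0.010&0.008\\
0.135&0.19&\pi/3&1.4&0.119&0.06&0.72&0.016&0.019\\
0.19&0.24&\pi/3&1.1&0.167&0.13&0.83&0.041&0.018\\
0.24&0.493&\pi/2&0.45&0.0075&0.06&0.9&0.016&0.008
\end{array}
$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:global}]
First let $a=9/8$. By Proposition \ref{delta}, an extremal field has $a^2\leq H(B)\leq\|B\|^2=a^2$, so it lies in $V_2$ by \eqref{spec}. In particular, the maximum of $H$ on $\mathscr C$ is $a^2$. Hence any field with $H(B)=a^2$ and $\ff(B)\leq2a+a^2$ is extremal, and so lies in $V_2$ and gives equality.

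Next let $H(B)=s^2a^2$ with $s>1$, and put $B'=B/s$. By the first case and \eqref{spec},
$$
\ff(B)=s\ff(B')+s(s-1)\|B'\|^2\geq2sa+s^2a^2,
$$
with equality if and only if $B'\in V_2$.
\end{proof}

\section{The Fourth Variation and Stability}\label{fourth}

This section contains the proof of Theorem \ref{the:local}. We write $Y_\parallel=Y\cdot\xi$ and $Y_\perp=Y-Y_\parallel\xi$ for any vector field $Y$. The degenerate directions at $\xi$ are the fields
$$
P_\ell=\tfrac12\curl(\ell\xi)=\ell\xi+\tfrac12\nabla\ell\times\xi\qquad(\ell\text{ a linear function}).
$$

\begin{lemma}\label{v3}
Each $P_\ell$ lies in $V_3$. If $P'\in V_3$ is orthogonal to every $P_\ell$, then $P'_\parallel=0$.
\end{lemma}

\begin{proof}
The field $P_\ell$ is divergence free and has linear components in the frame $\xi_1,\xi_2,\xi_3$, so it lies in $V_3$. The function $P'_\parallel$ is linear, and $\ip{P_\ell}{P'}=\frac32\ip{\ell}{P'_\parallel}$.
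\end{proof}

\begin{proof}[Proof of Theorem \ref{the:local}]
After a rotation, we may write $B$ as an orthogonal sum
$$
B=c\xi+P_\ell+P'+Y+N,\qquad c\geq0,\quad\ell=4tq,\quad q=\mathrm{Re}\,z_1 .
$$
Here $P'$ is as in Lemma \ref{v3}, $Y\in V_4\oplus V_{-2}$, and $N$ lies in the sum of the remaining eigenspaces. Let $Y_-$ be the component of $Y$ in $V_{-2}$. Put
$$
g=(P_\ell)_\perp=2t\,\nabla q\times\xi,\qquad f=|z_2|^2 .
$$
We have $\xi\cdot\xi'=1-2f$. Since $\nabla_e\xi=\xi\times e$ and $\nabla_e\xi'=-\xi'\times e$, differentiating this gives $\xi\times\xi'=\nabla f$. Hence
\begin{equation}\label{moments}
|g|^2=4t^2f,\quad g\cdot\xi'=-4tqf,\quad\fint f=\frac12,\quad\fint f^2=\frac13,\quad\fint q^2f=\frac1{12}.
\end{equation}
In particular $\|P_\ell\|^2=6t^2$.

We measure the distance from $V_2$ by
$$
\varrho^2=t^4+\|P'\|^2+\|Y\|^2+\|N\|^2 .
$$
As $\|B\|^2-H(B)\geq\frac13\|B-c\xi\|^2$, the number $\varrho$ is small when $\varepsilon$ is small. The condition $H(B)=1$ gives $c=1-2t^2+O(\varrho^2)$, and therefore $\|B\|^2-1=O(\varrho)$. It thus suffices to bound $\ff(B)-3$ below by a positive multiple of $\varrho^2$.

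From the spectral decomposition,
\begin{equation}\label{quad}
\|B\|^2-2=\sum_\mu\Big(1-\frac4\mu\Big)\|B_\mu\|^2\geq-c^2-2t^2-\frac13\|P'\|^2+3\|Y_-\|^2+\frac15\|N\|^2 .
\end{equation}
Put $B'=B-N$. It lies in a fixed finite-dimensional space, on which all norms are equivalent, so $B'=\xi+O(\varrho^{1/2})$ uniformly. By Taylor's theorem, $B'/|B'|$ differs by $O(\varrho^{3/2})$ from a field whose components are polynomials of degree at most $2$. Such a field is orthogonal to $N$. As $|B|\geq B\cdot B'/|B'|$, we obtain
$$
\fint|B|\geq\fint|B'|+O(\varrho^{5/2}).
$$
Next,
$$
2|B'|=2B'_\parallel+\frac{|B'_\perp|^2}{B'_\parallel}-\frac14|g|^4+O(\varrho^{5/2}),
$$
where $B'_\parallel=c+\ell+Y_\parallel$, $B'_\perp=g+P'+Y_\perp$ and
$$
\frac1{B'_\parallel}=1-\ell+(2t^2+\ell^2-Y_\parallel)+O(\varrho^{3/2}).
$$
Terms of odd degree have mean zero, and $\ip{g}{P'}=0$. Using \eqref{moments}, we find
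$$
2\fint|B'|=2c+2t^2+8t^4+\|P'\|^2+\|Y_\perp\|^2-2\ip{\ell g}{Y_\perp}-\ip{|g|^2}{Y_\parallel}+O(\varrho^{5/2}).
$$
Adding \eqref{quad}, and noting that $2c-c^2-1=-4t^4+O(\varrho^3)$, we arrive at
$$
\ff(B)-3\geq\Theta+\frac23\|P'\|^2+\frac15\|N\|^2+O(\varrho^{5/2}),
$$
where
$$
\Theta=4t^4+\|Y_\perp\|^2+3\|Y_-\|^2-2\ip{\ell g}{Y_\perp}-\ip{|g|^2}{Y_\parallel}
$$
is a quadratic form in $(t^2,Y)$. It remains to show that $\Theta$ is positive definite.

Since $|g|^2=2t^2(1-\xi'_\parallel)$ and $Y_\parallel$ has mean zero,
$$
-\ip{|g|^2}{Y_\parallel}=2t^2\ip{\xi'}{Y_-}-2t^2\ip{\xi'_\perp}{Y_\perp}.
$$
By \eqref{moments}, $\|\ell g+t^2\xi'_\perp\|^2=(\frac{16}3-\frac83+\frac23)t^4=\frac{10}3t^4$. Completing the squares gives
$$
\Theta=\frac13t^4+\|Y_\perp-\ell g-t^2\xi'_\perp\|^2+3\,\|Y_-+\tfrac13t^2\xi'\|^2 .
$$
If this vanishes, then $t=0$ and $Y=Y_\parallel\xi\in V_4$. In that case $4Y_\parallel=\xi\cdot\curl Y=2Y_\parallel$, so $Y=0$. This completes the proof.
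\end{proof}

\section{The Hopf Map}\label{hopf}

We now return to maps, and write $E(\phi)=\frac12\int_{S^3}|\phi^*\omega|^2$ for the quartic energy.

\begin{theorem}\label{the:Hopf}
Every smooth map $\phi:S^3\ra S^2$ with $\alpha\sqrt{|Q(\phi)|}\geq9/8$ satisfies
$$
\ee_\alpha(\phi)\geq8\pi^2\big(2\sqrt{|Q(\phi)|}+\alpha|Q(\phi)|\big).
$$
In particular, for $\alpha\geq9/8$ the Hopf map minimizes $\ee_\alpha$ among all homotopically nontrivial maps. The minimizers in its homotopy class are precisely the maps $\phi_0\circ\gamma$ with $\gamma\in\SO4$.
\end{theorem}

\begin{theorem}\label{the:Ward}
There is an $\varepsilon>0$ with the following property. If $\alpha\geq1$, and $\phi$ is a smooth map with $Q(\phi)=1$ and $E(\phi)\leq(1+\varepsilon)E(\phi_0)$, then $\ee_\alpha(\phi)\geq\ee_\alpha(\phi_0)$. Equality holds if and only if $\phi=\phi_0\circ\gamma$ with $\gamma\in\SO4$.
\end{theorem}

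\begin{proof}[Proof of Theorem \ref{the:Hopf}]
Composing with a reflection of $S^3$ if necessary, we may assume that $Q(\phi)>0$. The bound then follows from \eqref{relaxation} and Theorem \ref{the:global}, applied to $\alpha B_\phi$.

Assume that $Q(\phi)=1$ and that equality holds. Then $\phi$ is horizontally conformal and $B_\phi$ is a unit field in $V_2$. After a rotation of $S^3$, we have $\phi^*\omega=\phi_0^*\omega$. Hence $\d\phi$ has rank $2$ and annihilates $\xi$, so $\phi=u\circ\phi_0$ for a smooth map $u:S^2\ra S^2$. This map is conformal and satisfies $u^*\omega=\omega$, so it is a rotation. Every rotation of $S^2$ is induced by an element of $\SU2\subset\SO4$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:Ward}]
We have $\|B_\phi\|^2=E(\phi)/E(\phi_0)$, and this is at least $1$ by \eqref{spec}. By \eqref{relaxation} and Theorem \ref{the:local},
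$$
\frac{\ee_\alpha(\phi)-\ee_\alpha(\phi_0)}{8\pi^2}\geq(\alpha-1)\big(\|B_\phi\|^2-1\big)+\kappa\big(\|B_\phi\|^2-1\big)^2\geq0 .
$$
If the left hand side vanishes, then $B_\phi\in V_2$ and $\phi$ is horizontally conformal. We conclude as in the previous proof.
\end{proof}

\begin{remark}
For a map $\phi\in H^1(S^3,S^2)$ of finite energy, the form $\phi^*\omega$ is exact and Whitehead's formula still defines an integer \cite[Section 3]{glz}. The inequalities in both theorems therefore hold for such maps too.
\end{remark}

The Skyrme energy of a map from the $3$-sphere of radius $L$ to the unit $3$-sphere becomes, after rescaling the domain,
$$
\mathscr S_L(U)=\int_{S^3}\big(L|\d U|^2+L^{-1}|\wedge^2\d U|^2\big).
$$

\begin{corollary}\label{skyrme}
If $L\leq4/3$, then every smooth map $U:S^3\ra S^3$ of degree $1$ satisfies $\mathscr S_L(U)\geq6\pi^2(L+L^{-1})$, with equality if and only if $U$ is an isometry.
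\end{corollary}

\begin{proof}
Put $\vartheta_j=U^*\flat\xi_j$ and $B_j=\frac12\sharp\ast\d\vartheta_j$ for $j=1,2,3$. Then $H(B_j)=\deg U=1$. Also
$$
|B_1|=|\vartheta_2\wedge\vartheta_3|\leq\tfrac12\big(|\vartheta_2|^2+|\vartheta_3|^2\big),
$$
and similarly for $B_2$ and $B_3$. Hence $\sum|B_j|\leq|\d U|^2$ and $\sum|B_j|^2=|\wedge^2\d U|^2$. With $\alpha=2/L^2\geq9/8$, Theorem \ref{the:global} gives
$$
\mathscr S_L(U)\geq\frac{\pi^2L}{\alpha}\sum_{j=1}^3\ff(\alpha B_j)\geq3\pi^2L(2+\alpha)=6\pi^2(L+L^{-1}).
$$
Equality forces the $\vartheta_j$ to be orthogonal and of equal length, with $|B_j|=1$. They are then orthonormal, so $U$ is an isometry. The converse is clear.
\end{proof}

\begin{remark}
We expect Theorem \ref{the:global} to hold for all $a\geq1$. By the arguments of this section, that would settle the conjectures for both models in full. Theorem \ref{the:local} shows that a counterexample with $a=1$ cannot be close to $V_2$, but we have not excluded one further away. Thus the least coupling from which the Hopf map is a global minimizer is determined here only to the extent that it lies in the interval $[1,9/8]$.
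\end{remark}

\end{document}
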